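\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\om}{\omega_{model}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short construction of generalized ALG\\ Ricci-flat K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Wang's theorem on the existence and uniqueness of generalized ALG Ricci-flat metrics on K\"ahler crepant resolutions of $(\C\times Y)/\mathbb{Z}_n$, where $Y$ is Calabi--Yau and $b^1(Y)=0$. The proof also improves the decay to the model from faster than every polynomial to exponential.

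The metric is a limit of Yau's solutions on one compact orbifold. On the end, the fiberwise Monge--Amp\`ere energy of its potential is harmonic. Subtracting it leaves a function with a zero on every fiber, and Harnack's inequality forces that function to decay. No non-compact existence theorem and no weighted function space is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Complete Ricci-flat K\"ahler surfaces asymptotic to a flat torus bundle over a two-dimensional cone are called ALG gravitational instantons. Biquard--Minerbe \cite{BM} constructed examples by gluing, and Hein \cite{Hein} by the Monge--Amp\`ere method of Tian--Yau \cite{TY}. Wang \cite{Wang} replaced the torus by a higher-dimensional Calabi--Yau manifold, in the following setting.

\begin{Def}\label{def:Y}
Let $Y$ be a compact connected K\"ahler manifold of complex dimension $d-1\geq 1$ with a nowhere vanishing holomorphic top form $\Omega_Y$. Let $\sigma$ be an automorphism of $Y$ of order $n$ with $\sigma^*\Omega_Y=\zeta\Omega_Y$, where $\zeta$ is a primitive $n$-th root of unity. The group $G=\langle\sigma\rangle$ acts on $\C\times Y$ by $\sigma(z,y)=(\zeta^{-1}z,\sigma y)$. We write
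\[
r=|z|,\qquad \beta=\tfrac{i}{2}\,dz\wedge d\bar z .
\]
For a K\"ahler form $\omega_Y$ on $Y$ and a number $\lambda>0$, the \emph{ALG model} is $\om=\lambda^2\beta+\omega_Y$.
\end{Def}

Our purpose is to prove the following statement, which contains the main theorem of \cite{Wang} (Theorem 1.2 there).

\begin{thm}\label{thm:main}
Suppose $b^1(Y)=0$. Let $X$ be a crepant resolution of $(\C\times Y)/G$, let $\omega$ be any K\"ahler form on $X$, and let $\lambda>0$. Let $\omega_Y$ be the Ricci-flat K\"ahler form in the class of $\omega|_{\{1\}\times Y}$.
\begin{enumerate}
\item The form $\omega_Y$ is $\sigma$-invariant, and there is a smooth real function $\phi_{RF}$ on $X$ such that $\omega_{RF}=\omega+\ddb\phi_{RF}$ is a complete Ricci-flat K\"ahler metric. Moreover, for some $\delta>0$ and every $k\geq0$,
\begin{equation}\label{eq:decay}
|\nabla^k(\omega_{RF}-\om)|\leq C_k\,e^{-\delta r}\qquad\text{on }\{r\geq1\}.
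\end{equation}
In particular $\omega_{RF}$ is $ALG_\infty(\frac{2\pi}{n})$, that is, it has Schwartz decay.
\item Let $\phi$ be a real $C^2$ function on $X$ which is bounded above. If $\omega'=\omega_{RF}+\ddb\phi$ is positive and has the same volume form as $\omega_{RF}$, then $\phi$ is constant and $\omega'=\omega_{RF}$.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{Wang} the decay is $O(r^{-N})$ for every $N$, and the uniqueness statement assumes that $\phi$ is bounded and that $\omega'$ is quasi-isometric to $\omega_{RF}$. The standard examples are K3 surfaces with a purely non-symplectic automorphism. We refer to \cite{Wang} for these and for the topology of the resulting threefolds.
\end{rmk}

The proof in \cite{Wang} is the only earlier one we know. It takes a solution from the non-compact existence theorem of \cite{TY}, and a small polynomial decay rate from Hein's energy argument. It then doubles the rate repeatedly, using weighted $L^2$ estimates for a Green operator together with a non-concentration estimate. Uniqueness is deduced from a separate theorem \cite{WangU}. None of these results is used below. Our analytic inputs are Yau's theorem in the compact case and the classical estimates listed in Section \ref{sec:MA}. For later constructions on other fibrations over $\C$, see Liang--Zhang \cite{LZ} and Liang \cite{Liang}.

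\subsection{Exponential decay}

The decay comes from a statement about the end alone. It needs no initial decay and no growth condition on the potential, so it also implies the Schwartz decay of \cite[Proposition 1.6]{Wang}.

\begin{prop}\label{prop:decay}
Let $(Y,\omega_Y)$ be any compact connected K\"ahler manifold of dimension $d-1\geq1$. Let $\phi$ be a smooth real function on $\{|z|>R_0\}\times Y$ such that, for some constant $\Lambda$,
\[
0<\om+\ddb\phi\leq\Lambda\,\om,\qquad (\om+\ddb\phi)^d=\om^d .
\]
Then there are a harmonic function $h(z)$ and a number $\delta>0$ such that, for every $k\geq 0$,
\[
|\nabla^k(\phi-h)|\leq C_k\,e^{-\delta r}\qquad\text{on }\{r\geq R_0+3\}.
\]
Since $\ddb h=0$, the form $\ddb\phi$ and all its derivatives decay exponentially.
\end{prop}

For the linear Laplace equation on $\C\times K3$, exponential decay of solutions with zero fiberwise average is known; see Li \cite[\S3.2]{Li}. The point here is to choose an average that is compatible with the nonlinear equation.

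\subsection{Sketch of the proof}

Step 1: ansatz. Within its $\ddb$-class, we modify $\omega$ to a metric which equals the model outside a compact set $K$ and satisfies the usual volume constraint. The cut-off and the bump form on the base follow \cite{Hein,HHN,Wang}. The $\ddb$-lemma is proved by the cohomological argument that Hein \cite[\S3.1]{HeinL} uses on $\C^m\times Y$.

Step 2: existence. We close up the base $\C$ to a sphere of size $R$, solve on the resulting compact orbifold, and let $R\to\infty$. Since the Ricci potential is supported in $K$, the Moser iteration in Yau's $C^0$ estimate can be run on $K$ alone, and the bound is independent of $R$. As in \cite{TY,Hein}, the iteration starts from a Neumann--Poincar\'e inequality, but here it is the ordinary one on a fixed compact domain.

Step 3: decay. The function $h$ of Proposition \ref{prop:decay} is the normalized Monge--Amp\`ere energy of $\phi$ on the fibers. The formula for the Laplacian of this energy is well known; see for instance \cite{BBGZ}. We have not seen it combined with Harnack's inequality to prove decay.

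Step 4: uniqueness. This is the classical fact that a subharmonic function which is bounded above on a parabolic manifold is constant. We prove it with the barrier $\log r$.

\medskip
Organization: Section \ref{sec:setup} fixes definitions and states the results we quote. Section \ref{sec:decay} proves Proposition \ref{prop:decay}, and Section \ref{sec:ddbar} the $\ddb$-lemma. Section \ref{sec:proof} builds the ansatz and completes the proof of Theorem \ref{thm:main}.

\section{Setup}\label{sec:setup}

\subsection{For the main theorem}

As in \cite{Wang}, a \emph{crepant resolution} is a connected complex manifold $X$ with a proper modification $X\to(\C\times Y)/G$, biholomorphic over the smooth locus, such that $dz\wedge\Omega_Y$ extends to a nowhere vanishing holomorphic form $\Omega$ on $X$.

The function $r$ is continuous and proper on $X$. Since $G$ acts freely on $\C^*\times Y$, the dense open set $\{r>0\}\subset X$ is $(\C^*\times Y)/G$. We identify tensors on it with $G$-invariant tensors on $\C^*\times Y$. For $R>0$, the set $\{r\leq R\}$ is a compact domain with smooth boundary. It is connected, being the closure of $\{0<r<R\}$.

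A complete K\"ahler metric on $X$ is $ALG_\infty(\frac{2\pi}{n})$ if its difference from a $G$-invariant model is $O(r^{-N})$ for every $N$, together with all covariant derivatives. The definition in \cite{Wang} allows a diffeomorphism at infinity; we use the identification just described.

\subsection{For the Monge--Amp\`ere equation}\label{sec:MA}

For a K\"ahler form $\alpha$ in dimension $d$, write $\alpha_\phi=\alpha+\ddb\phi$ and $\Delta_\alpha=\tr_\alpha\ddb$. We use the factorization
\begin{equation}\label{eq:T}
\alpha_\phi^d-\alpha^d=\ddb\phi\wedge T,\qquad T=\sum_{j=0}^{d-1}\alpha_\phi^{j}\wedge\alpha^{d-1-j}.
\end{equation}
The form $T$ is closed, and $T\geq\alpha^{d-1}$ when $\alpha_\phi>0$. We quote three standard results on the equation
\begin{equation}\label{eq:MA}
\alpha_\phi^d=e^f\alpha^d,\qquad \alpha_\phi>0 .
\end{equation}

\begin{enumerate}
\item[(A)] \emph{Yau's theorem} (\cite{Yau}; see \cite{Faulk} for orbifolds). Let $(M,\alpha)$ be a compact connected effective K\"ahler orbifold, and let $f$ be smooth with $\int_M(e^f-1)\alpha^d=0$. Then \eqref{eq:MA} has a smooth solution, unique up to a constant. In particular, each K\"ahler class on $Y$ contains a unique Ricci-flat metric.

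\item[(B)] \emph{The Aubin--Yau estimate} (\cite{Yau}, \cite[Chapter 3]{Sz}). The solution in (A) satisfies $\alpha_\phi\leq C\alpha$, where $C$ depends only on $d$ and on upper bounds for $|\phi|$, $|f|$, $|\Delta_\alpha f|$ and $|\mathrm{Rm}(\alpha)|$.

No other feature of $M$ enters, because the proof is pointwise. One has $\Delta_{\alpha_\phi}\log\tr_\alpha\alpha_\phi\geq-B\tr_{\alpha_\phi}\alpha$, with $B$ controlled by these bounds. At a maximum of $\log\tr_\alpha\alpha_\phi-(B+1)\phi$ this gives $\tr_{\alpha_\phi}\alpha\leq d(B+1)$, and one concludes with $\tr_\alpha\alpha_\phi\leq e^f(\tr_{\alpha_\phi}\alpha)^{d-1}$.

\item[(C)] \emph{Evans--Krylov and Schauder estimates} (\cite[Chapter 2]{Siu}, \cite{YuWang}, \cite{GT}). Fix smooth $\alpha$ and $f$ on a closed ball in $\C^d$. The smooth solutions of \eqref{eq:MA} with $|\phi|\leq\Lambda$ and $\alpha_\phi\leq\Lambda\alpha$ are uniformly bounded in $C^k$ on each smaller concentric ball, for every $k$.
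\end{enumerate}

We also use the maximum principle, the interior Schauder estimates and Harnack's inequality \cite[Corollary 9.25]{GT} for linear uniformly elliptic equations.

\subsection{Conventions}

Norms and covariant derivatives on the end are those of $\om$. Functions of $z$ are identified with their pullbacks, and $Y_z$ denotes the fiber $\{z\}\times Y$. Constants $C$ may change from line to line.

\section{Exponential decay on the end}\label{sec:decay}

\subsection{The idea}

Take $\alpha=\om$ in \eqref{eq:T} and put
\[
Lv=\frac{\ddb v\wedge T}{\om^d}.
\]
The equation in Proposition \ref{prop:decay} reads $L\phi=0$. Since $\om^{d-1}\leq T\leq C\om^{d-1}$, the linear operator $L$ is uniformly elliptic. It annihilates constants and, more generally, harmonic functions of $z$. The usual average of $\phi$ over $Y_z$ need not be harmonic, but the average against $T$ is. We can therefore subtract it without creating an error term.

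\subsection{Proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Step 1: the harmonic part. The restriction of $T$ to $Y_z$ is a positive volume form. By Stokes' theorem its total mass is $V=d\cdot\int_Y\omega_Y^{d-1}$, independent of $z$. Define the smooth function
\[
h(z)=\frac1V\int_{Y_z}\phi\,T .
\]
Let $\xi(z)$ be a test function on $\{|z|>R_0\}$. Since $T$ is closed and the fibers are compact, Fubini's theorem and two integrations by parts give
\[
V\int_{\C}h\,\ddb\xi=\int_{\C\times Y}\phi\,\ddb\xi\wedge T=\int_{\C\times Y}\xi\,\ddb\phi\wedge T=0 .
\]
So $h$ is harmonic. Put $\psi=\phi-h$. Then $\ddb\psi=\ddb\phi$, $L\psi=0$ and $\int_{Y_z}\psi\,T=0$. As $Y$ is connected,
\begin{equation}\label{eq:zero}
\psi\ \text{ has a zero on every fiber.}
\end{equation}

Step 2: uniform bounds. On every fiber $|\Delta_{\omega_Y}\psi|\leq C$, so Green's formula on $Y$ bounds the oscillation of $\psi$ on $Y_z$ independently of $z$. By \eqref{eq:zero}, $\psi$ is bounded. The model is invariant under translations in $z$, so (C) bounds all derivatives of $\psi$ uniformly on $\{r\geq R_0+1\}$. The same then holds for the coefficients of $L$.

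Step 3: decay. Cover $Y$ by a fixed finite family of coordinate balls and apply Harnack's inequality along chains of them. We obtain $c\in(0,1)$ with the following property. If $|z_0|\geq R_0+2$, and $v\geq0$ solves $Lv=0$ on $\{|z-z_0|<1\}\times Y$, then
\begin{equation}\label{eq:harnack}
\min_{Y_{z_0}}v\geq c\,\max_{Y_{z_0}}v .
\end{equation}
For $s\geq R_0+1$ let $m(s)=\sup_{r>s}|\psi|$. The two functions $m(s)\pm\psi$ are non-negative solutions on $\{r>s\}$. By \eqref{eq:zero}, each takes the value $m(s)$ on every fiber. So \eqref{eq:harnack} gives $m(s)\pm\psi\geq c\,m(s)$ on $\{r>s+1\}$, that is,
\[
m(s+1)\leq(1-c)\,m(s).
\]
Hence $|\psi|\leq Ce^{-\delta r}$ with $\delta=-\log(1-c)$. The interior Schauder estimates for $L\psi=0$ give the same decay for all derivatives.
\end{proof}

\section{The $\ddb$-lemma away from the central fiber}\label{sec:ddbar}

This is the only place where $b^1(Y)=0$ is used.

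\begin{lem}\label{lem:ddbar}
In the setting of Theorem \ref{thm:main}, the form $\omega_Y$ is $\sigma$-invariant, and
\[
\omega=\omega_Y+\ddb u\qquad\text{on }\ Z=\C^*\times Y
\]
for some smooth real $G$-invariant function $u$.
\end{lem}

\begin{proof}
Since $b^1(Y)=0$, the K\"unneth formula shows that $H^2(Z,\R)=H^2(Y,\R)$. Hence $\omega-\omega_Y=da$ for a real $1$-form $a$ on $Z$. The class $[\omega]$ is $\sigma$-invariant, so $\sigma^*\omega_Y$ and $\omega_Y$ are cohomologous Ricci-flat forms on $Y$. They are equal by (A).

Hodge theory gives $H^1(Y,\mathcal O)=0$. The projection $p:Z\to\C^*$ therefore has $p_*\mathcal O=\mathcal O$ and $R^1p_*\mathcal O=0$, and the Leray spectral sequence gives $H^1(Z,\mathcal O)=H^1(\C^*,\mathcal O)=0$. Since $da$ has type $(1,1)$, the form $a^{0,1}$ is $\overline\partial$-closed, so $a^{0,1}=\overline\partial v$ for a smooth function $v$. Then
\[
\omega-\omega_Y=d(\overline\partial v+\partial\bar v)=\ddb(2\operatorname{Im}v).
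\]
Take for $u$ the average of $2\operatorname{Im}v$ over $G$.
\end{proof}

\section{Ansatz, compact approximation, and proof of the theorem}\label{sec:proof}

\subsection{The ansatz}

Since $\omega_Y$ is Ricci-flat, $\om^d$ is a constant multiple of $\Omega\wedge\overline\Omega$. It therefore extends to a smooth positive volume form $\mu$ on $X$, and every K\"ahler metric with volume form $\mu$ is Ricci-flat.

\begin{lem}\label{lem:ansatz}
There is a K\"ahler form $\omega_0=\omega+\ddb\phi_0$ on $X$, with $\phi_0$ smooth, which equals $\om$ outside a compact set and satisfies
\begin{equation}\label{eq:constraint}
\int_X(\omega_0^d-\mu)=0 .
\end{equation}
\end{lem}

\begin{proof}
Choose a cut-off $\chi(r)\in[0,1]$ which is $0$ for $r\leq2$ and $1$ for $r\geq3$. Let $\theta=\omega-\ddb(\chi u)$, with $u$ from Lemma \ref{lem:ddbar}. Then $\theta=\omega$ for $r\leq2$ and $\theta=\omega_Y$ for $r\geq3$. On each fiber $\chi$ is constant, so $\theta$ restricts to $(1-\chi)\omega+\chi\omega_Y$, which is positive there. By compactness, $\theta+A\beta>0$ on $\{2\leq r\leq3\}$ for some constant $A>0$.

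Choose a smooth function $b(r)\geq0$ with
\[
b=0\ \text{on }[0,1],\qquad b\geq A\ \text{on }[2,3],\qquad b>0\ \text{on }[3,4],\qquad b=\lambda^2\ \text{on }[4,\infty).
\]
Then $\omega_1=\theta+b\beta$ is a K\"ahler form on $X$, equal to $\om$ for $r\geq4$.

Let $I=\int_X(\omega_1^d-\mu)$. The end has infinite volume, so there is a smooth $\eta(r)\in[0,1]$, compactly supported in $(4,\infty)$, with $J=\int_X\eta\,\mu>|I|$. Put
\[
\omega_0=\theta+b_0\beta,\qquad b_0=b-\lambda^2(I/J)\,\eta .
\]
For $r\leq4$ this is $\omega_1$. For $r\geq4$ it is $(1-I\eta/J)\lambda^2\beta+\omega_Y$, which is positive and has volume form $(1-I\eta/J)\mu$. This proves \eqref{eq:constraint}.

Finally, $b_0\beta=\ddb q$ for $q(r)=2\int_0^r s\,b_0(s)\log(r/s)\,ds$. Both $q$ and $\chi u$ vanish for $r\leq1$, so $\phi_0=q-\chi u$ is smooth on $X$.
\end{proof}

\subsection{A $C^0$ estimate depending only on the support of $f$}

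\begin{lem}\label{lem:C0}
Let $(M,\alpha)$ be a compact connected K\"ahler orbifold of dimension $d\geq2$. Let $K$ be a compact connected domain with smooth boundary in the smooth part of $M$, and suppose $f=0$ outside $K$. If $\phi$ is a smooth solution of \eqref{eq:MA} with $\int_K\phi\,\alpha^d=0$, then
\[
\sup_M|\phi|\leq C,
\]
where $C$ depends only on $(K,\alpha|_K)$ and $\sup|f|$.
\end{lem}

\begin{proof}
Let $g:\R\to\R$ be $C^1$ and non-decreasing. By \eqref{eq:T} and Stokes' theorem,
\[
\int_M g'(\phi)\,i\partial\phi\wedge\overline\partial\phi\wedge T=\int_M g(\phi)(1-e^f)\,\alpha^d .
\]
Since $T\geq\alpha^{d-1}$ and $1-e^f$ vanishes outside $K$,
\begin{equation}\label{eq:energy}
\int_M g'(\phi)\,|\nabla\phi|^2\,\alpha^d\leq C\int_K|g(\phi)|\,\alpha^d .
\end{equation}
We apply this to three choices of $g$. All norms $\|\cdot\|_p$ below are taken over $K$.

First let $g(t)=t$. The Poincar\'e inequality on $K$ gives
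\[
\|\phi\|_2^2\leq C\|\nabla\phi\|_2^2\leq C\|\phi\|_1\leq C\|\phi\|_2,
\]
so $\|\phi\|_2\leq C$.

Next let $g(t)=t|t|^{p-2}$ with $p\geq2$, and put $w=\phi|\phi|^{p/2-1}$. Then \eqref{eq:energy} gives
\[
\|\nabla w\|_2^2\leq \frac{Cp^2}{p-1}\int_K|\phi|^{p-1}\alpha^d\leq Cp\,(1+\|\phi\|_p^p).
\]
With $\kappa=d/(d-1)$, the Sobolev inequality on $K$ yields
\[
\|\phi\|_{p\kappa}^p=\|w\|_{2\kappa}^2\leq C\big(\|\nabla w\|_2^2+\|w\|_2^2\big)\leq Cp\,(1+\|\phi\|_p^p).
\]
Thus $N_p=\max(1,\|\phi\|_p)$ satisfies $N_{p\kappa}\leq(Cp)^{1/p}N_p$, with $C$ independent of $p$. The product of these factors over $p=2\kappa^j$, $j\geq0$, converges. Hence $m=\sup_K|\phi|\leq C$.

Finally let $g(t)=\operatorname{sgn}(t)\max(|t|-m,0)^2$. The right side of \eqref{eq:energy} vanishes, so $g'(\phi)\nabla\phi=0$ and $g(\phi)$ is constant on $M$. It is zero on $K$, so $|\phi|\leq m$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

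\begin{proof}
Step 1: compact approximation. Take $\omega_0$ from Lemma \ref{lem:ansatz}, and fix $R_0$ such that $\omega_0=\om$ for $r\geq R_0$. The function $f=\log(\mu/\omega_0^d)$ vanishes outside $K=\{r\leq R_0\}$. Let $\overline X$ be the compact orbifold obtained by gluing $X$ to $\big((\mathbb P^1\setminus\{0\})\times Y\big)/G$ along $\{r>0\}$. Extend $f$ by zero to $\overline X$.

Fix a rotation-invariant area form $\gamma$ on $\mathbb P^1$ which equals $\lambda^2\beta$ on $\{|z|\leq1\}$. For $R>R_0$, let $\gamma_R$ be $R^2$ times the pullback of $\gamma$ under $z\mapsto z/R$. Then $\gamma_R=\lambda^2\beta$ on $\{|z|\leq R\}$, and the curvature of $\gamma_R$ is $O(R^{-2})$. Therefore
\[
\alpha_R=\begin{cases}\omega_0&\text{on }\{r\leq R\},\\ \gamma_R+\omega_Y&\text{on }\{R_0\leq r\leq\infty\}\end{cases}
\]
is a well-defined K\"ahler form on $\overline X$, with curvature bounded independently of $R$. By \eqref{eq:constraint},
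\[
\int_{\overline X}(e^f-1)\,\alpha_R^d=\int_K(\mu-\omega_0^d)=0 .
\]
So (A) provides a smooth $\phi_R$ on $\overline X$ with
\[
\alpha_R+\ddb\phi_R>0,\qquad(\alpha_R+\ddb\phi_R)^d=e^f\alpha_R^d,\qquad\int_K\phi_R\,\omega_0^d=0 .
\]

Step 2: the limit. The data $(K,\alpha_R|_K,f)$ do not depend on $R$. Hence Lemma \ref{lem:C0} gives $|\phi_R|\leq C$, and then (B) gives $\alpha_R+\ddb\phi_R\leq C\alpha_R$, with $C$ independent of $R$. On any compact subset of $X$ we have $\alpha_R=\omega_0$ for large $R$. By (C), a sequence $\phi_{R_j}$ with $R_j\to\infty$ converges in $C^\infty_{loc}(X)$ to a function $\phi_\infty$. The form $\omega_{RF}=\omega_0+\ddb\phi_\infty$ satisfies
\[
0\leq\omega_{RF}\leq C\omega_0,\qquad\omega_{RF}^d=e^f\omega_0^d=\mu .
\]
Since $f$ is bounded, these imply $\omega_{RF}\geq C^{-1}\omega_0$. The metric $\omega_0$ is complete, so $\omega_{RF}$ is a complete Ricci-flat K\"ahler metric. It equals $\omega+\ddb\phi_{RF}$ with $\phi_{RF}=\phi_0+\phi_\infty$.

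Step 3: decay. The lift of $\phi_\infty$ to $\{|z|>R_0\}\times Y$ satisfies the hypotheses of Proposition \ref{prop:decay}. This gives \eqref{eq:decay} for $r\geq R_0+3$, and the rest of $\{r\geq1\}$ is compact. Together with Lemma \ref{lem:ddbar}, this proves part 1.

Step 4: uniqueness. Let $\phi$ and $\omega'$ be as in part 2. The eigenvalues of $\omega'$ with respect to $\omega_{RF}$ are positive and have product $1$, so their sum is at least $d$. That is,
\[
\Delta_{\omega_{RF}}\phi\geq0 .
\]
The function $\log r$ is pluriharmonic on $\{r>0\}$. For $\varepsilon>0$, the function $\phi-\varepsilon\log r$ is therefore subharmonic there, and it tends to $-\infty$ as $r\to\infty$. By the maximum principle,
\[
\phi-\varepsilon\log r\leq\max_{r=1}\phi\qquad\text{on }\{r\geq1\}.
\]
Letting $\varepsilon\to0$, we see that $\phi$ attains its supremum over $X$ in the compact set $\{r\leq1\}$. The strong maximum principle shows that $\phi$ is constant.
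\end{proof}

\end{document}
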